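# Characters of reductive $p$-adic groups are motivic up to characters of a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a local field of large residue characteristic, and let $\pi$ be any irreducible smooth representation of $G$. We prove that, on the whole regular semisimple set, the character of $\pi$ is a sum of boundedly many terms, each a motivic function times a multiplicative character of the eigenvalues. Consequently every irreducible character is motivic near the identity, and so are the coefficients of its local character expansion. Here "motivic" allows a choice among boundedly many candidates.

## 1. Introduction

### 1.1. Previous results

Hales [H] proposed that Harish-Chandra characters should be motivic, that is, given by formulas independent of the local field. Gordon [G] proved this for the depth-zero supercuspidal representations of $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$ induced from Deligne–Lusztig representations of a hyperspecial subgroup. Her theorem concerns integrals of the character over definable compact sets of regular topologically unipotent elements.

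The strongest later results I know are these.

- Cunningham and Gordon [CG] treat all depth-zero supercuspidal representations of $\mathrm{SL}_2$.
- Cluckers, Cunningham, Gordon and Spice [CCGS] treat a class of positive-depth toral very supercuspidal representations of symplectic and special orthogonal groups, near the identity.
- Cluckers, Gordon and Halupczok [CGH2, CGH4] show that Fourier transforms of orbital integrals are motivic. So near the identity every character is a linear combination of motivic functions, with uncontrolled complex coefficients.
- Spice [Sp] reduces tame supercuspidal characters to depth-zero characters and Fourier transforms of orbital integrals. For regular supercuspidal representations this gives an explicit formula [FKS].

The survey [CGH3] names two remaining difficulties. Multiplicative characters do not fit into motivic integration, and the motivic nature of the coefficients of the local character expansion is "far from known". We address both, for all irreducible representations.

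### 1.2. Results

Let $F$ be a nonarchimedean local field of any characteristic, with uniformizer $\varpi$ and residue field $k$ of order $q$ and characteristic $p$. Let $\psi$ be an additive character that is trivial on $\varpi\mathcal O_F$ but not on $\mathcal O_F$.

Fix a split reductive group $\mathcal G\subset \mathrm{GL}_N$ over $\mathbb Z$ and an integer $D\ge 2N$. *Bounded* means bounded in terms of these data alone. **Throughout, $p$ exceeds a bounded constant.**

Let $G$ be any $F$-form of $\mathcal G$. It is specified by a tuple $z$, called a *frame* (§2.2). The frame includes a tame extension $E/F$ of bounded degree and an identification $G(E)=\mathcal G(E)$. The eigenvalues of every $g\in G(F)$ lie in $E$. Put
$$\mathbb D=(E^\times)^N,\qquad \mathbb D_s=\{u:\operatorname{ord}(u_l-1)\ge s\text{ for all }l\}\quad(s>0),$$
and define $\mathbb D_{s+}$ by strict inequalities. Let $\operatorname{Eig}(g)\subset\mathbb D$ be the set of orderings of the eigenvalues of $g$.

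Motivic functions are recalled in §2.1. Representations have no field-independent names in general, so we allow a bounded ambiguity.

**Definition.** Suppose that to each instance (field, group, representation, and so on) we attach a tuple $a$ and a function $f$. We say that $f$ is *motivic over $a$* if there are a motivic function $H$, a definable family of sets $B_a$ and a constant $C$, all independent of the instance, such that the set of functions
$$\{H(a,b,\cdot):b\in B_a\}$$
contains $f$ and has at most $C$ elements. We call these elements the *candidates*.

The bound $C$ matters. Without it, every integer would qualify, since integers can serve as parameters.

In §4.2 we attach to $\pi$ a tuple $c(\pi)$ of bounded length, its *wild parameter*. It records the depths and the logarithms of the Yu characters of $\pi$ and of its Jacquet modules. It is empty if $\pi$ has depth zero.

**Theorem A.** *There is a bounded integer $m$ with the following property. Let $\pi$ be any irreducible smooth complex representation of $G(F)$, of depth $r$. Then there are quasi-characters $\theta_1,\dots,\theta_m$ of $\mathbb D/\mathbb D_{r+}$ and functions $H_1,\dots,H_m$, motivic over $(z,c(\pi))$, such that*
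$$\Theta_\pi(\gamma)=\sum_{j=1}^m\theta_j(t)\,H_j(\gamma,t)$$
*for every regular semisimple $\gamma\in G(F)$ and every $t\in\operatorname{Eig}(\gamma)$.*

The $\theta_j$ cannot be omitted, even for $\mathrm{GL}_1$. They can be omitted near the identity.

**Theorem B.** *Let $\pi$ be as in Theorem A.*

1. *On the regular semisimple $\gamma$ with $\operatorname{Eig}(\gamma)\subset\mathbb D_{(r/D)+}$, the function $\Theta_\pi$ is motivic over $(z,c(\pi))$. This set contains the regular semisimple elements of the Moy–Prasad domain $G_{(r/D)+}$.*
2. *If $r=0$, the restriction of $\Theta_\pi$ to the regular topologically unipotent elements is motivic over $z$ alone, and $\psi$ enters only through $\sqrt q$. In particular, only boundedly many such restrictions occur.*
3. *The coefficients of the local character expansion of $\pi$ are motivic over $(z,c(\pi))$, once representatives of the nilpotent orbits are added to $z$ as in §6.4.*

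Thus Gordon's theorem extends from two families of groups to all groups, from certain depth-zero supercuspidals to all irreducible representations, and from averages near the identity to values at all regular elements. We do not make the bound on $p$ explicit, and we do not determine which candidate belongs to a given $\pi$.

The proof rests on an Euler–Poincaré formula of the kind introduced by Schneider–Stuhler [SS] and Meyer–Solleveld [MS]. In positive depth we use the idempotents constructed in the preprint of Dat and Fintzen [DF]. The depth-zero case does not depend on [DF].

## 2. Preliminaries

### 2.1. Motivic functions

"Definable" refers to the Denef–Pas language with a constant for $\varpi$. A *motivic function* is a fixed $\mathbb C$-linear combination of functions
$$x\mapsto q^{\alpha(x)}\prod_i\beta_i(x)\prod_j(1-q^{a_j})^{-1}\sum_{y\in Y_x}\psi(g_1(x,y))\,\bar\psi(g_2(x,y)).\tag{1}$$
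Here $\alpha,\beta_i$ are definable and $\mathbb Z$-valued, the $a_j$ are nonzero integers, and $Y_x\subset k^n$ is a definable family. The functions $g_1,g_2$ are definable with values in $F$ and $k$, and $\bar\psi$ is the character of $k$ induced by $\psi$.

This class is closed under sums, products, definable substitutions, and averages over definable families of finite sets of bounded size. It is also closed under absolutely convergent integration against definable volume forms [CL], [CGH1, §4]. The same holds for the subclass in which $\psi$ does not appear.

These operations preserve being motivic over $a$, provided that every candidate is integrable when we integrate. A choice among boundedly many formulas can be absorbed into the parameter $b$. For example, $\sqrt q$ is motivic over the empty tuple, being a quadratic Gauss sum times a fourth root of unity.

The next lemma lets us take limits of linear combinations with arbitrary complex coefficients. Compare the results on limits in [CGH4].

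**Lemma 2.1.** *Let $H(x,\nu)$ be motivic, with $\nu\in\mathbb N$. There are an integer $n\geq 1$ and a motivic function $H^0(x)$ with the following property. For each $x$ and all large $\nu$, $H(x,n\nu)$ is a finite linear combination of the functions $\nu^aq^{b\nu}$, and $H^0(x)$ is its constant term.*

*Consequently, if $\lambda_j\in\mathbb C$ and $\sum_j\lambda_jH_j(x,\nu)$ is eventually constant in $\nu$, then that constant is $\sum_j\lambda_jH_j^0(x)$, where one $n$ is used for all $j$.*

*Proof.* By Pas's quantifier elimination, $\nu$ enters each formula only through Presburger conditions. An $F$-valued definable function of $(x,y,\nu)$ takes its values among the roots of finitely many nonzero polynomials that depend only on $x$.

Hence there is a fixed $n$ such that, for each $x$ and all large multiples $n\nu$, the data $Y,g_1,g_2$ in (1) are independent of $\nu$, while $\alpha$ and the $\beta_i$ are affine in $\nu$ with integer coefficients. These eventual data and coefficients are definable in $x$. To obtain $H^0$, discard the terms where $\alpha$ has nonzero slope and put $\nu=0$ in the rest. The last assertion follows from the linear independence of the $\nu^aq^{b\nu}$. ∎

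The function $H^0$ is determined by the values of $H$. So taking constant terms does not increase the number of candidates.

### 2.2. Frames

Let $E$ be obtained by adjoining $\varpi^{1/e_0}$ to the unramified extension of $F$ of degree $f_0$. We fix $e_0,f_0$ so divisible that $E/F$ is Galois and splits every torus of dimension at most $N$. We also require that $e_0$ is divisible by twice the ramification index of the splitting field of each such torus.

A *frame* $z$ consists of:

- a presentation of $E$ over $F$;
- a descent datum of bounded degree on $\mathcal G_E$, defining $G$;
- a minimal parabolic subgroup of $G$, a Levi factor of it, and representatives of the relative Weyl group.

Every form of $\mathcal G$ has a frame, and $G(F)$ is definable from it; see [CGH2, §3.1].

We use the following standard fact without further comment. In groups defined by equations of bounded degree, centralizers, normalizers, centres and irreducible components are again defined in bounded degree. In particular they are uniformly definable and have boundedly many components.

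### 2.3. Filtrations and a logarithm

A point $x$ of the extended building of $G$ gives a norm on $E^N$, hence a filtration of $\mathfrak{gl}_N(E)$. By tame descent, this induces the Moy–Prasad filtrations $\mathfrak g_{x,s}$ and, for $s>0$, $G_{x,s}$.

The points that appear as parameters below lie in the apartment over $E$ of a maximal $F$-torus, and have coordinates with bounded denominators. Their filtrations are definable from the torus and the coordinates. For an invariant volume form, $G_{x,s}$ has the same volume as $\mathfrak g_{x,s}$. This is $q$ to a definable power.

Choose a $\mathcal G$-equivariant projection $\mathrm{pr}:\mathfrak{gl}_N\to\operatorname{Lie}\mathcal G$ over $\mathbb Q$. For large $p$ it preserves the filtrations. Let $\ell:G\to\mathfrak g$ be the average of the Galois conjugates of the map
$$g\mapsto\mathrm{pr}\bigl((g-1)-\tfrac12(g-1)^2\bigr).$$
This is a quasi-logarithm in the sense of [KV]. It is equivariant and induces the Moy–Prasad isomorphisms, so it maps $G_{x,s}$ bijectively onto $\mathfrak g_{x,s}$ for $s>0$. The Campbell–Hausdorff formula in $\mathfrak{gl}_N$ gives
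$$\ell(gg')\equiv\ell(g)+\ell(g')+\tfrac12[\ell(g),\ell(g')]\pmod{\mathfrak g_{x,2s+}}\qquad(g,g'\in G_{x,s}).\tag{2}$$

## 3. Finite reductive groups

In this section $n$ denotes a bounded, sufficiently divisible integer.

Let $\mathsf C$ be a connected reductive $k$-group of bounded dimension. A *cuspidal datum* $(\mathsf M,f)$ consists of a twisted Levi subgroup $\mathsf M$ and the characteristic function $f$ of a Frobenius-stable cuspidal local system on a unipotent class of $\mathsf M$. Put $\mathsf Z=Z(\mathsf M)^\circ$, and let $d$ be the codimension of that class minus $\dim\mathsf Z$.

We normalize characteristic functions of local systems on unipotent classes to be character values of the component group extended by Frobenius. These values lie in a fixed finite subset of $\mathbb Z[\mu_n]$.

For large $p$, the following are results of Lusztig [L1, §24], [L2], [L3, §7]; see [DLM1] and [DLM2, §2].

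- **(G1)** The Lusztig inductions $Q=R_{\mathsf M}^{\mathsf C}f$, taken over conjugacy classes of cuspidal data, form an orthogonal basis of the unipotently supported class functions. Moreover $\|Q\|^2=n_Q\,q^{-d}|\mathsf Z(k)|^{-1}$, with $n_Q$ a bounded positive integer.
- **(G2)** The function $q^{d/2}|\mathsf Z(k)|f$ is a linear combination of generalized Gelfand–Graev characters of $\mathsf M(k)$, with coefficients in $\frac1n\mathbb Z[\mu_n]$. These characters are supported on unipotent elements.
- **(G3)** We have $Q=\sum_\iota\zeta_\iota A_\iota(\sqrt q)\,Y_\iota$. Here the $Y_\iota$ are the characteristic functions of the Frobenius-stable irreducible equivariant local systems on unipotent classes, the $A_\iota$ lie in a fixed finite subset of $\mathbb Q(\mu_n)[X]$, and the $\zeta_\iota$ are roots of unity.

Lusztig induction is defined over $\mathbb Q$, and the $Y_\iota$ are linearly independent. So every $\zeta_\iota$ that occurs in a nonzero term lies in $\mathbb Q(\mu_n,\sqrt q)$, and has bounded order. Thus the values of $Q$ are values at $\sqrt q$ of polynomials from a fixed finite set.

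**Proposition 3.1.** *Let $\Gamma$ be the group of $k$-points of a possibly disconnected reductive group. Suppose that this group is embedded in $\mathrm{GL}_N$ over an extension $k'$ containing the eigenvalues of all elements of $\Gamma$, and that $[k':k]$, the equations and the descent datum have bounded degree.*

*Then the set of pairs $(g,\bar t)$, with $g\in\Gamma$ and $\bar t$ an ordering of its eigenvalues, carries a canonical definable equivalence relation with boundedly many classes and the following property. On each class, every irreducible character $\chi$ of $\Gamma$ is a sum of boundedly many terms $P(\sqrt q)\,\eta(\bar t)$. Here $\eta$ is a character of $(k'^\times)^N$, and $P$ lies in a fixed finite subset of $\mathbb C[X]$.*

*Proof.* Let $\mathsf H$ be the identity component. For semisimple $s\in\Gamma$ put $\mathsf C_s=C_{\mathsf H}(s)^\circ$. Since $p$ is large, the unipotent elements of $\Gamma$ commuting with $s$ lie in $\mathsf C_s(k)$. Define $\chi_s$ on $\mathsf C_s(k)$ by $\chi_s(u)=\chi(su)$ for unipotent $u$, and by $0$ elsewhere. The indices $[C_\Gamma(s):\mathsf C_s(k)]$ are bounded, so $\|\chi\|=1$ gives
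$$\sum_{[s]}\|\chi_s\|^2=O(1).\tag{3}$$
The sum runs over semisimple classes of $\Gamma$. Also $s^n\in Z(\mathsf C_s)^\circ$.

*Step 1: integrality.* Fix $s$ and a cuspidal datum $(\mathsf M,f)$ of $\mathsf C_s$. For $v\in\mathsf Z(k)$, the group $\mathsf M$ is the centralizer of $\mathsf Z$ in $\mathsf C_{sv}$. Put
$$a(v)=q^{d/2}|\mathsf Z(k)|\,\langle\chi_{sv},R_{\mathsf M}^{\mathsf C_{sv}}f\rangle .$$

Let $\xi$ be the Lusztig restriction of $\chi$ from $\mathsf H\langle s\rangle$ to $C_{\mathsf H}(\mathsf Z)\langle s\rangle$. We form it using the $s$-stable parabolic subgroup defined by a generic cocharacter of $\mathsf Z$. It is a virtual character. The character formula of Digne and Michel [DM, Prop. 2.6] says that $\xi_{sv}={}^*R_{\mathsf M}^{\mathsf C_{sv}}\chi_{sv}$. Hence
$$a(v)=q^{d/2}|\mathsf Z(k)|\,\langle\xi_{sv},f\rangle.$$

The inner product of $\xi_{sv}$ with a generalized Gelfand–Graev character $\lambda$ is the trace of $sv$ on the virtual space $\operatorname{Hom}_{\mathsf M(k)}(\lambda,\xi)$. So (G2) gives
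$$a(v)=\sum_\omega a_\omega\,\omega(sv),\qquad a_\omega\in\tfrac1n\mathbb Z[\mu_n],$$
where the $\omega$ are characters of the abelian group $\langle s\rangle\mathsf Z(k)$. Two such characters that agree on $\mathsf Z(k)$ differ on $s\mathsf Z(k)$ by an $n$-th root of unity. We may therefore assume that the $\omega$ have distinct restrictions to $\mathsf Z(k)$.

*Step 2: finiteness.* By Parseval, Cauchy–Schwarz and (G1),
$$\sum_\omega|a_\omega|^2=\frac1{|\mathsf Z(k)|}\sum_v|a(v)|^2=O\Bigl(\sum_v\|\chi_{sv}\|^2\Bigr).$$
The set $s\mathsf Z(k)$ is simultaneously diagonalizable, so each conjugacy class meets it in at most $N!$ points. By (3), the right side is bounded.

The same estimate holds after applying any automorphism of $\overline{\mathbb Q}$, since this preserves the irreducibility of $\chi$ and the rational numbers $\|Q\|^2$. The $na_\omega$ are algebraic integers of a fixed number field. Hence only boundedly many $a_\omega$ are nonzero, and they lie in a fixed finite set.

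*Step 3: the pieces.* Put $S=sZ(\mathsf C_s)^\circ$. For $sv\in S(k)$ with $\mathsf C_{sv}=\mathsf C_s$, and unipotent $u\in\mathsf C_s(k)$, (G1) gives
$$\chi(svu)=\sum_{(\mathsf M,f)}\sum_\omega n_Q^{-1}q^{d/2}\,Q(u)\,a_\omega\,\omega(sv).\tag{4}$$
An ordering $\delta$ of the weights of $\langle S\rangle$ embeds $\langle S(k)\rangle$ in $(k'^\times)^N$, and each $\omega$ extends along this embedding. Thus $\chi$ has the required form on the set
$$\{(g,\delta(s')):s'\in S(k),\ \mathsf C_{s'}=\mathsf C_s,\ g\text{ is $\Gamma$-conjugate to }s'u\}.$$
As $(s,u,\delta)$ varies, these sets form a definable family that covers all pairs $(g,\bar t)$. We take the equivalence relation "belongs to the same members of this family".

It remains to bound the number of members. Unipotent classes and orderings are bounded in number, so it suffices to count the cosets $S$ up to conjugacy.

Over $\bar k$, the coset $S$ contains an element $s_1$ with $s_1^n=1$, and $\mathsf C_s$ is a Levi subgroup of $\mathsf C_{s_1}$. Since $p\nmid n$, the $\mathsf H$-classes in $\{g^n=1\}$ are its irreducible components. So there are boundedly many geometric classes of $S$. The stabilizer of $S$ has boundedly many components, so Lang's theorem bounds the number of rational classes. ∎

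## 4. Characters of Yu's groups

Everything from here through §6.2 applies equally to a standard Levi subgroup of $G$, with the embedding in $\mathrm{GL}_N$ and the map $\ell$ inherited from $G$.

### 4.1. Quoted results

Let $\mathcal B$ be the reduced building of $G(F)$. A *Yu sequence* consists of twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$ and characters $\phi_i$ of $G^i(F)$, which we take trivial on the derived groups. For $i<d$, the character $\phi_i$ is $G^{i+1}$-generic of depth $r_i$, and $0<r_0<\dots<r_{d-1}$. The character $\phi_d$ is trivial, or has positive depth $r_d$ exceeding the other $r_i$.

For $x$ in the extended building of $G^0$, let $K^0$ be the stabilizer in $G^0(F)$ of the image of $x$ in $\mathcal B$. Following [Yu], put
$$J^{i+1}=(G^i,G^{i+1})(F)_{x,(r_i,r_i/2)},\qquad K^{i+1}=K^iJ^{i+1},\qquad K=K^d,$$
$$K_1=G^0_{x,0+}J^1\cdots J^d,\qquad K_+=G^0_{x,0+}\,G^1_{x,r_0/2+}\cdots G^d_{x,r_{d-1}/2+}.$$
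Then $K^i\cap J^{i+1}=G^i_{x,r_i}$. Let $\hat\phi$ be Yu's character of $K_+$, and let $\epsilon_x$ be its idempotent.

Let $(\pi,V)$ be irreducible of depth $r$. We use the following results.

- **(Y1)** [Yu, §§4, 9, 11], [DF, §3]. The group $K$ is the stabilizer in $G(F)$ of the pair formed by $\epsilon_x$ and the image of $x$ in $\mathcal B$. The group $K_1$ has a unique irreducible representation containing $\hat\phi$, the Heisenberg representation.
- **(Y2)** [Fi], [DF, Main result]. There is a Yu sequence with $\epsilon_xV\ne0$ for some $x$. The largest $r_i$ is $r$; if $r=0$, then $G^0=G$ and $\phi_0=1$.
- **(Y3)** [DF, §2]. For $y\in\mathcal B$, the idempotents $g\epsilon_xg^{-1}$ with $gx$ lying over $y$ are pairwise equal or orthogonal. Let $e_y$ be the sum of the distinct ones. The system $(e_y)$ has the consistency property of [MS], which we use only in the form
$$e_ye_w=e_{y'}e_w\qquad\text{for }y'\in[y,w]\text{ sufficiently close to }y.\tag{5}$$
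- **(Y4)** [DF, Main result (ii)], with Frobenius reciprocity. There is an irreducible depth-zero representation $V_0$ of $G^0(F)$ such that
$$\operatorname{Hom}_{G^0_xK_1}(\kappa_x\otimes\rho,V)\cong\operatorname{Hom}_{G^0_x}(\rho,V_0)$$
for all $x$ and all representations $\rho$ of $G^0_x/G^0_{x,0+}$. Here $G^0_x$ is the stabilizer of $x$, and $\kappa_x$ extends the Heisenberg representation.

In depth zero, $e_y$ is the idempotent of $G_{y,0+}$ and these facts are classical.

**Lemma 4.1.** *The $K$-module $\epsilon_xV$ has bounded length.*

*Proof.* By (Y1), (Y4) and Clifford theory, it suffices to bound the length of $V_0^{G^0_{x,0+}}$ under $G^0_{x,0}$. Embed $V_0$ in a representation parabolically induced from a depth-zero supercuspidal representation $\sigma$ of a Levi subgroup $M$.

By the Iwasawa decomposition and Mackey's formula, the $G^0_{x,0+}$-invariants of the induced representation are a sum of boundedly many Harish-Chandra inductions of spaces $\sigma^{M_{y,0+}}$. By [MP, §6], $\sigma$ is compactly induced from an irreducible cuspidal representation of the stabilizer of a vertex. So $\sigma^{M_{y,0+}}$ is zero or a conjugate of that representation.

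The centre of $M$ times the parahoric subgroup has bounded index in the vertex stabilizer. Hence $\sigma^{M_{y,0+}}$ has bounded length under $M_{y,0}$. Finally, the Harish-Chandra induction of an irreducible cuspidal representation has length at most the order of the Weyl group. ∎

### 4.2. The wild parameter

Choose a maximal torus $T\subset G^0$ containing a maximal split torus of $G^0$. Order its weights on $E^N$, so that $T(E)\subset\mathbb D$.

Each nontrivial $\phi_i$ factors through the torus $G^i_{\rm ab}=G^i/G^i_{\rm der}$. It is trivial on $G^i_{\rm ab}(F)_{r_i+}$, which is the image of $T(F)_{r_i+}$. Extend it to $G^i_{\rm ab}(E)/G^i_{\rm ab}(E)_{r_i+}$, pull it back to $T(E)$, and extend again to a character $\tilde\phi_i$ of $\mathbb D/\mathbb D_{r_i+}$.

Let $\log_D$ be the logarithmic series truncated in degree $D$. Modulo depth $r_i+$, it is an isomorphism from $\mathbb D_{r_i/D}$ to the corresponding additive group. So there is $c_i\in E^N$ with
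$$\tilde\phi_i(u)=\psi\bigl(\operatorname{Tr}_{E/F}(c_i\cdot\log_Du)\bigr)\qquad(u\in\mathbb D_{r_i/D}).\tag{6}$$

The *wild parameter* $c=c(\pi)$ lists the pairs $(r_i,c_i)$ for $\pi$ and for all irreducible subquotients of its standard Jacquet modules. Any choices may be made in this construction. There are boundedly many such subquotients, and they all have depth $r$ [MP].

Call a quasi-character of $\mathbb D$ *tame* if it is trivial on $\mathbb D_{0+}$. An *expansion* of a function $f(g)$ is an identity
$$f(g)=\sum_j\theta_j(t)H_j(g,t)\qquad\text{for all }t\in\operatorname{Eig}(g),$$
with boundedly many terms. Each $\theta_j$ is required to be a tame quasi-character times boundedly many characters $\tilde\phi_i\circ w$, with $w\in S_N$.

### 4.3. The character of a representation of $K$

For $Y\in\mathfrak g$, let $Y^\circ\in\mathfrak t\subset E^N$ be its $G^i$-equivariant projection to the centre of $\mathfrak g^i$. The functional $X_i(Y)=\operatorname{Tr}_{E/F}(c_i\cdot Y^\circ)$ is $G^i$-invariant and represents $\phi_i$ on $G^i_{x,r_i}$.

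Let $\mathfrak n_i$ be the $T$-stable complement of $\mathfrak g^i$ in $\mathfrak g^{i+1}$. By genericity, $X_i([\cdot,\cdot])$ induces a symplectic form on the $k$-vector space
$$\mathsf V_i=(\mathfrak n_i)_{x,r_i/2}/(\mathfrak n_i)_{x,r_i/2+}.$$

For fixed $(z,c)$, let $\mathcal D$ be the set of all tuples $\mathbf d$ consisting of:

- a maximal $F$-torus $T$ with ordered weights;
- a chain $(G^i)$ of twisted Levi subgroups containing $T$;
- a Galois-fixed point $x$ of the apartment of $T$ over $E$, with denominators dividing a fixed integer.

We require the forms on the $\mathsf V_i$ to be nondegenerate.

The set $\mathcal D$ is definable and has **boundedly many $G(F)$-orbits**. Indeed, there are boundedly many classes of maximal tori and boundedly many chains for each. There are also boundedly many points $x$ modulo $T(F)$.

**Proposition 4.2.** *The character of any irreducible representation of $K$ containing $\hat\phi$ has an expansion whose $H_j$ are motivic over $(z,c,\mathbf d)$. The candidates are defined for every $\mathbf d\in\mathcal D$ and have finite supremum norm. Conjugation by $G(F)$ transports the sets of candidates.*

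*Proof.* *Step 1: the depth-zero factor.* Let $W$ be an irreducible representation of $K^0/G^0_{x,0+}$. Let $A$ be the maximal split central torus of $G$.

Choose a root $\varpi'$ of $\varpi^{1/e_0}$ of bounded, sufficiently divisible order, and put $F'=F(\varpi')$. Then $x$ is hyperspecial for $G^0$ over $F'$, and its norm comes from a lattice over $F'E$. Moreover, each $h\in K^0$ is uniquely a product
$$h=a(h)(\varpi')\,h^1,\qquad a(h)\in X_*(A),\quad h^1\in G^0(F')_{x,0}.$$

Let $\bar h^1$ be the reduction of $h^1$. By tame descent, the homomorphism $h\mapsto(a(h),\bar h^1)$ has kernel $G^0_{x,0+}$. Also, the reductive quotient $\mathsf H$ of $G^0_{x,0}$ is the identity component of the inertia-fixed subgroup of the reductive quotient over $F'$. The group $\Gamma$ of all $\bar h^1$ normalizes $\mathsf H$ and contains $\mathsf H(k)$ with bounded index. So Proposition 3.1 applies to $\Gamma=(\mathsf H\Gamma)(k)$.

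The kernel of $K^0/G^0_{x,0+}\to\Gamma$ is central and embeds in $X_*(A)$. Hence
$$\operatorname{tr}W(h)=\eta(a(h))\,\chi(\bar h^1),$$
with $\eta$ a quasi-character of $X_*(A)$ and $\chi$ an irreducible character of $\Gamma$.

For $t\in\operatorname{Eig}(h)$, the angular components of $t$ list the eigenvalues of $\bar h^1$. The valuations of $t$, normalized by $\varpi'$, are a permutation of the weights of $a(h)$. Refine the partition of Proposition 3.1 according to the first permutation that works, and extend $\eta$ from $X_*(A)$ to $\mathbb Z^N$. This gives an expansion of $\operatorname{tr}W$ with tame $\theta_j$. Each $H_j$ is some $P(\sqrt q)$ times the indicator function of a piece.

*Step 2: the Heisenberg–Weil factors.* For $j\in J^{i+1}$, let $\bar j\in\mathsf V_i$ be the class of $\ell(j)$, and put $\mu(j)=\psi(X_i(\ell(j)))$. Let $\rho(v)$ be the Heisenberg operators, so that
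$$\rho(v)\rho(v')=\bar\psi(\tfrac12\langle v,v'\rangle)\,\rho(v+v').$$
By (2), $j\mapsto\mu(j)\rho(\bar j)$ is a representation of $J^{i+1}$. Since $\ell$ is equivariant and $X_i$ is invariant,
$$\omega_i(h,j)=\operatorname{Weil}(h|_{\mathsf V_i})\,\mu(j)\rho(\bar j)$$
is a representation of $K^i\ltimes J^{i+1}$.

Following Yu, define $\kappa^0=W$ and
$$\kappa^{i+1}(hj)=\phi_i(h)\,\kappa^i(h)\otimes\omega_i(h,j).\tag{7}$$
This is well defined because, on $G^i_{x,r_i}$, the representation $\kappa^i$ is trivial and $\mu=\phi_i$. For $W=1$, the representation $\phi_d\kappa^d$ extends the Heisenberg representation of $K_1$. By (Y1) and Clifford theory, every representation in the proposition is $\phi_d\kappa^d$ for some $W$.

The function $\operatorname{tr}\omega_i$ is motivic. To see this, take a symplectic basis as a parameter and use the Schrödinger model. The matrix entries of $\rho(v)$, of the Siegel parabolic subgroup $P$ and of the Fourier transform are built from $\bar\psi$, the quadratic character and Gauss sums.

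Every symplectic matrix has a unique expression $wu^-h$, where $h\in P$, $u^-$ lies in the opposite unipotent radical, and $w$ is the first Weyl representative that works. This is a definable word of bounded length in the operators just listed, so its trace is motivic. The trace does not depend on the basis, so there is only one candidate.

The characters $\phi_i$ have expansions too. The semisimple part of $h\in G^i(F)$ is geometrically conjugate into $T$ within $G^i$. So for $t\in\operatorname{Eig}(h)$ there is a first $w\in S_N$ such that $wt$ lies in $T(E)$ and has the same image as $h$ in $G^i_{\rm ab}$. This is a definable condition, and $\phi_i(h)=\tilde\phi_i(wt)$.

*Step 3: comparing eigenvalues.* Let $h\in K$, $j\in G_{x,s}$ with $s>0$, and $t\in\operatorname{Eig}(hj)$. We claim that there is $t'\in\operatorname{Eig}(h)$ with $t'/t\in\mathbb D_{s/N}$.

Work on one weight space of $A$, and rescale so that $h$ preserves the norm. The characteristic polynomials of $h$ and $hj$ then have unit roots and agree modulo valuation $s$. Consider a disc $\operatorname{ord}(X-a)\ge s'$, with $a$ integral and $0\le s'<s/N$. The Gauss valuations of both polynomials on this disc are at most $Ns'<s$. So they have the same number of roots in it. Taking $s'$ close to $s/N$ proves the claim.

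*Step 4: induction.* Suppose that $\phi_i\operatorname{tr}\kappa^i=\sum_l\theta_lH_l$ is an expansion involving only $\tilde\phi_0,\dots,\tilde\phi_i$. For $g\in K^{i+1}$ and $t\in\operatorname{Eig}(g)$, formula (7) gives
$$\operatorname{tr}\kappa^{i+1}(g)=\sum_l\theta_l(t)\;\operatorname*{avg}_{h}\;\operatorname*{avg}_{t'}\;\theta_l(t'/t)\,H_l(h,t')\operatorname{tr}\omega_i(h,h^{-1}g).$$
Here $h$ runs over $K^i\cap gJ^{i+1}$, which is a coset of $G^i_{x,r_i}$. The tuple $t'$ runs over $\operatorname{Eig}(h)\cap t\,\mathbb D_{r_i/2N}$, which is nonempty by Step 3.

Since $D\ge2N$, formula (6) shows that $\theta_l(t'/t)$ is motivic over $(z,c)$. Its candidates are indexed by the permutations occurring in $\theta_l$. So we obtain an expansion of $\operatorname{tr}\kappa^{i+1}$, and finally one of $\phi_d\operatorname{tr}\kappa^d$.

Each candidate is built from $(z,c,\mathbf d)$, a polynomial $P$, a piece of the canonical partition and some permutations. The formulas make sense for every $\mathbf d\in\mathcal D$ and depend on no other choice. This proves the remaining assertions. ∎

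## 5. A fixed point formula

The *cells* of $\mathcal B$ are its nonempty intersections with the facets of the building over $E$. In each apartment they are the cells of a hyperplane arrangement.

The image of the building of $G^0$ is a union of cells. Since $r_i/2\in\operatorname{ord}(E^\times)$, the idempotents $\epsilon_x$ and $e_y$ are constant on cells. We write $e_\sigma$ for the value on a cell $\sigma$.

Meyer and Solleveld [MS, §4] give a character formula for the usual facets. We need it for these finer cells, and give a direct proof. Let $\chi_c$ be the Euler characteristic of sets definable in the o-minimal structure $\mathbb R_{\rm an}$ [vdD]. It is additive, is multiplicative in fibrations, and equals $(-1)^n$ on an open $n$-cell. Write $\tau^g$ for the set of fixed points of $g$ in $\tau$.

**Lemma 5.1.** *Let $\Sigma$ be a compact convex union of cells. Let $g:\Sigma\to\Sigma$ be a constant map or be induced by an element of $G(F)$. Let $h$ be a function from $\Sigma$ to an abelian group that is constant on cells. Assume that $h(y')=h(y)$ whenever $y'\in[y,gy]$ is sufficiently close to $y$. Then*
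$$\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}h(\sigma)=\sum_{\tau\subset\Sigma}\chi_c(\tau^g)\,h(\tau).$$

*Proof.* For $y\in\sigma$, let $\Phi\sigma$ be the cell entered by moving slightly from $y$ towards $gy$; it is $\sigma$ if $gy=y$. This does not depend on $y$. Indeed, work in an apartment containing $\sigma$ and $g\sigma$. The sign on $\Phi\sigma$ of the equation of a wall is its sign on $\sigma$, or its sign on $g\sigma$ if the former is zero.

We have $\sigma\subset\overline{\Phi\sigma}\subset\Sigma$ and $h(\Phi\sigma)=h(\sigma)$. So the iterates of $\Phi$ stabilize. If $\Phi\tau\ne\tau$, then $\tau^g$ is empty. If $\Phi\tau=\tau$, let $B\subset\bar\tau$ be the union of the cells whose iterates end at $\tau$. It suffices to prove that $\chi_c(B)=\chi_c(\tau^g)$.

Work in an apartment containing $\tau$ and $g\tau$. Since $\Phi\tau=\tau$, the set $g\tau$ lies in the affine span $\mathbb A$ of $\tau$. So $g|_{\bar\tau}$ extends to an affine self-map of $\mathbb A$, which is constant or an isometry. Let $\varphi_u$ be the flow on $\mathbb A$ of the vector field $gy-y$. We claim that
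$$y\in B\iff\varphi_u(y)\in\tau\text{ for all small }u>0.\tag{8}$$

The cell $\tau$ is defined in $\mathbb A$ by affine inequalities $a>0$. Put $\partial a=a\circ g-a$, so that $a(\varphi_uy)=\sum_n u^n\,\partial^na(y)/n!$. The right side of (8) says that, for each $a$, the sequence $a(y),\partial a(y),\dots$ has a first nonzero term and that this term is positive.

On the other hand, put $y_0=y$ and $y_{n+1}=y_n+\varepsilon_n(gy_n-y_n)$, with sufficiently small $\varepsilon_n>0$. These points follow the iterates of $\Phi$ as long as they stay in $\bar\tau$. The number
$$a(y_n)=\Bigl(\prod_{l<n}(1+\varepsilon_l\partial)\,a\Bigr)(y)$$
has the sign of the first nonzero term among $a(y),\dots,\partial^na(y)$. So the $y_n$ stay in $\bar\tau$ and eventually enter $\tau$ under exactly the same condition. This proves (8).

By (8), the times $u\in[0,u_1)$ at which a trajectory lies in $B$ form a finite union of intervals $[u',u'')$. Such a set has Euler characteristic $0$.

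Define a function $\delta$ on $\mathbb A$ as follows.

- If $g$ has fixed points in $\mathbb A$, let $\delta$ be the distance to the fixed subspace. It decreases exponentially along every nonconstant trajectory.
- Otherwise $g$ has a nonzero translation part. Let $\delta$ be an affine function that is positive on $\bar\tau$ and decreases at constant speed along the flow.

Take $C>\max_{\bar\tau}\delta$ and $0<\varepsilon<C$. The region $\varepsilon<\delta\le C$ is fibred over $\{\delta=C\}$ by half-open pieces of trajectories. Their durations have a finite upper bound, so the fibration is definable in $\mathbb R_{\rm an}$. Hence $\chi_c(B\cap\{\delta>\varepsilon\})=0$.

For small $\varepsilon$, the set $B\cap\{0<\delta\le\varepsilon\}$ is definably a product with $(0,\varepsilon]$, so it also contributes $0$. What remains is $B\cap\{\delta=0\}$, which equals $\tau^g$ by (8). ∎

For $g\in G(F)$, put
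$$\Theta_\Sigma(g)=\sum_{\tau\subset\Sigma,\ g\tau=\tau}(-1)^{\dim\tau^g}\operatorname{tr}(\pi(g)\mid e_\tau V).\tag{9}$$

**Proposition 5.2.** *Let $f\in C_c^\infty(G(F))$ be supported in the stabilizer of $\Sigma$. If $\Sigma$ contains a sufficiently large finite set depending on $f$, then*
$$\operatorname{tr}\pi(f)=\int f(g)\,\Theta_\Sigma(g)\,dg.$$

*Proof.* Put $u_\Sigma=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}e_\sigma$. For $w\in\Sigma$, apply Lemma 5.1 to the constant map with value $w$ and to $h(y)=e_ye_w$. The hypothesis is (5), and the conclusion is $u_\Sigma e_w=e_w$.

By irreducibility, $V=\sum_we_wV$. The space $\pi(f)V$ is finite-dimensional, so $u_\Sigma\pi(f)=\pi(f)$ for large $\Sigma$.

Now let $g$ stabilize $\Sigma$, and put $h(y)=\operatorname{tr}(e_y\pi(g))$. For $y'\in[y,gy]$ near $y$, (5) gives $e_ye_{gy}=e_{y'}e_{gy}$ and $e_ye_{y'}=e_{y'}$. Therefore
$$h(y)=\operatorname{tr}(e_ye_{gy}\pi(g))=\operatorname{tr}(e_{y'}e_{gy}\pi(g))=\operatorname{tr}(e_ye_{y'}\pi(g))=h(y').$$
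Lemma 5.1 gives $\operatorname{tr}(u_\Sigma\pi(g))=\Theta_\Sigma(g)$. Integrate this against $f$. ∎

## 6. Proofs of the theorems

### 6.1. The truncated character

For a lattice $L\subset\mathfrak g(F)$, put
$$\Sigma(L)=\{y\in\mathcal B:L\subset\mathfrak g_{y,0}\}.$$
This is a union of cells, stable under the stabilizer of $L$. In each apartment it is an intersection of closed half-spaces, so it is closed and convex.

It is also compact. If $y$ is far from a base point $y_0$, then in an apartment containing both, some root is very negative on $y-y_0$, and so $L\not\subset\mathfrak g_{y,0}$. The sets $\Sigma(\varpi^\nu L)$ exhaust $\mathcal B$ as $\nu\to\infty$.

**Proposition 6.1.** *There is an expansion $\Theta_{\Sigma(L)}(g)=\sum_j\theta_j(t)H_j(L,g,t)$, with the $\theta_j$ independent of $L$ and the $H_j$ motivic over $(z,c)$. For fixed $L$, every candidate has finite supremum norm.*

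*Proof.* Decompose each $e_\tau$ into the orthogonal idempotents of (Y3). An element stabilizing $\tau$ permutes them, and only those it fixes contribute to its trace.

Each pair consisting of a cell and such an idempotent is conjugate to a pair $(\tau,\epsilon_x)$, where $x$ lies in the apartment of $T$ over the barycentre of $\tau$. Modulo $T(F)$ there are boundedly many such cells, and $x$ can be chosen with bounded denominators. By (Y1), the stabilizer of the pair is $K$. So (9) is a sum of boundedly many expressions
$$\sum_{y\in G(F)/K}\mathbf 1\bigl[L\subset\operatorname{Ad}(y)\mathfrak g_{x,0}\bigr]\;f_\tau(y^{-1}gy),\tag{10}$$
where $f_\tau(g)=(-1)^{\dim\tau^g}\operatorname{tr}(\pi(g)\mid\epsilon_xV)$ on $K$, and $f_\tau=0$ elsewhere.

The sign is $(-1)^{\dim\tau}$ times the orientation character of $\tau$, which is trivial on $K_1$. So Lemma 4.1 and Proposition 4.2 give an expansion of $f_\tau$.

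Put $\Lambda=X_*(A)(\varpi)$. Write (10) as $\operatorname{vol}(K/\Lambda)^{-1}$ times an integral over $G(F)/\Lambda$. The valuations of the rational characters of $G$ provide a definable fundamental domain for $\Lambda$.

Normalize the measure by $\operatorname{vol}(G_{x,0+})=1$. Then $\operatorname{vol}(K/\Lambda)$ is the product of a bounded integer, the order $|\mathsf H(k)|$, and $[G_{x,0+}:K_1]^{-1}$. The last index equals the index of the corresponding lattices, so it is $q$ to a definable power. By the order formula for finite reductive groups, $|\mathsf H(k)|^{-1}$ is one of finitely many elements of $\mathbb C[q^{\pm1},(1-q^a)^{-1}:a\geq1]$.

Now insert the expansion of $f_\tau$. Since $\operatorname{Eig}(y^{-1}gy)=\operatorname{Eig}(g)$, the factors $\theta_j(t)$ come out of the integral. For every candidate, the remaining integrand has compact support and finite supremum norm. So the integrals are motivic over $(z,c,\mathbf d)$.

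Finally, we have integrated over all conjugates, so the resulting set of candidates depends only on the $G(F)$-orbit of $\mathbf d$. There are boundedly many orbits in $\mathcal D$. Hence $\mathbf d$ can be absorbed into the parameter $b$. ∎

### 6.2. Elements that are compact modulo the centre

Let $\gamma$ be regular semisimple, and suppose that all eigenvalues of $\operatorname{Ad}\gamma$ are units. Put
$$L_0=\mathfrak g(F)\cap\mathfrak{gl}_N(\mathcal O_E),\qquad L_\gamma=\sum_{0\le i<\dim G}\operatorname{Ad}(\gamma)^iL_0,$$
$$U_\mu=G(F)\cap\bigl(1+\varpi^\mu\mathfrak{gl}_N(\mathcal O_E)\bigr).$$
The lattice $L_\gamma$ is definable from $\gamma$. By Cayley–Hamilton, it is stable under $\gamma$.

For large $\mu$, the group $U_\mu$ stabilizes $L_\gamma$ and has the volume of $\varpi^\mu L_0$. Also $\Theta_\pi$ is constant on $\gamma U_\mu$; local constancy holds in every characteristic [AK, Prop. 13.1]. Proposition 5.2 gives
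$$\Theta_\pi(\gamma)=\lim_{\mu\to\infty}\lim_{\nu\to\infty}\frac1{\operatorname{vol}(\varpi^\mu L_0)}\int_{\gamma U_\mu}\Theta_{\Sigma(\varpi^\nu L_\gamma)}(g)\,dg,\tag{11}$$
where both sequences are eventually constant.

Fix $t\in\operatorname{Eig}(\gamma)$. For large $\mu$ and $g\in\gamma U_\mu$, the set $\operatorname{Eig}(g)\cap t\,\mathbb D_{r+}$ is nonempty, and $\theta_j$ takes the value $\theta_j(t)$ on it. Average the expansion of Proposition 6.1 over this set and integrate. The expression under the limits in (11) becomes
$$\sum_j\theta_j(t)\,H_j'(\gamma,t,\mu,\nu),$$
with $H'_j$ motivic over $(z,c)$. Apply Lemma 2.1 first in $\nu$ and then in $\mu$. This gives the required expansion of $\Theta_\pi(\gamma)$.

### 6.3. Proof of Theorem A

A regular semisimple element $\gamma$ determines a parabolic subgroup $P_\gamma=M_\gamma U_\gamma$. The eigenvalues of $\operatorname{Ad}\gamma$ are units on $\operatorname{Lie}M_\gamma$ and have positive valuation on $\operatorname{Lie}U_\gamma$. Casselman's theorem [Ca] says that $\Theta_\pi(\gamma)$ equals the character at $\gamma$ of the unnormalized Jacquet module $V_{U_\gamma}$.

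Partition the regular set definably according to the standard pair $(P,M)$ that is conjugate to $(P_\gamma,M_\gamma)$. Write $P=MU$, and let $U^-$ be the opposite unipotent radical. The Weyl translates of the big cell cover $G(F)/P(F)$, and $U(F)$ permutes the Levi factors of $P$ simply transitively.

So there is a unique $y=wu^-u$ carrying $(P,M)$ to $(P_\gamma,M_\gamma)$, where $u^-\in U^-(F)$, $u\in U(F)$, and $w$ is the first Weyl representative that works. This $y$ is a definable function of $(z,\gamma)$. We have
$$\Theta_\pi(\gamma)=\sum_\sigma\Theta_\sigma(y^{-1}\gamma y),$$
where $\sigma$ runs over the boundedly many composition factors of $V_U$. The element $y^{-1}\gamma y$ is compact modulo the centre of $M$ and has the same eigenvalues as $\gamma$. Applying §6.2 to each $(M,\sigma)$ proves Theorem A. ∎

### 6.4. Proof of Theorem B

**(1)** On $\mathbb D_{(r/D)+}$, tame quasi-characters are trivial and each $\tilde\phi_i$ is given by (6). So each $\theta_j(t)$ is motivic over $(z,c)$ there. Average the formula of Theorem A over $t\in\operatorname{Eig}(\gamma)$.

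**(2)** This is the case $r=0$ of (1). The tuple $c$ is empty, and only Step 1 of Proposition 4.2 is used. That step involves $\psi$ only through $\sqrt q$.

**(3)** We use the test functions of Barbasch–Moy [BM] and DeBacker. Identify $\mathfrak g$ with its dual by $\langle X,Y\rangle=\operatorname{Tr}_{E/F}\operatorname{tr}(XY)$; for large $p$ this respects the filtrations. Give each nilpotent orbit $O$ the measure $\mu_O$ of its Kirillov form. By [D1, Thm. 3.5.2],
$$\Theta_\pi=\sum_Oc_O(\pi)\,\hat\mu_O\circ\ell$$
as distributions on $G_{r+}$.

There are boundedly many nilpotent orbits. By [D2, §5], each $O$ admits a point $x$ and an element $X\in O\cap\mathfrak g_{x,0}$ with two properties:

- $O\cap(X+\mathfrak g_{x,0+})=\operatorname{Ad}(G_{x,0+})X$;
- every other nilpotent orbit meeting $X+\mathfrak g_{x,0+}$ has larger dimension.

We may take $x$ to be the barycentre of a facet. Add any such system of pairs $(x,X)$ to $z$. It does not depend on $\pi$.

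Put $n=2\lceil r\rceil+2$. Let $f_O(g)=\operatorname{vol}(G_{x,n})^{-1}\psi(-\langle\varpi^{-n}X,\ell(g)\rangle)$ on $G_{x,n}$, and let $f_O=0$ elsewhere. By the homogeneity of nilpotent orbital integrals,
$$\operatorname{tr}\pi(f_O)=\sum_{O'}c_{O'}(\pi)\,q^{n\dim O'/2}\,\mu_{O'}(X+\mathfrak g_{x,0+}).\tag{12}$$

The left side is motivic over $(z,c)$. Indeed, apply Proposition 5.2 with $\Sigma=\Sigma(\varpi^\nu\mathfrak g_{x,0})$, then Proposition 6.1 and Lemma 2.1. All the $\theta_j(t)$ equal $1$ on the support of $f_O$.

The matrix of the linear system (12) is triangular, and its entries are finite and motivic [CGH2, §4]. It remains to invert the diagonal entries.

Let $C$ be the centralizer of $X$, with Lie algebra $\mathfrak c$. Differentiating the equivariance of $\ell$ gives $d\ell_g(Xg-gX)=[X,\ell(g)]$. Since $d\ell_g$ is invertible on $G_{x,0+}$, the map $\ell$ sends $C\cap G_{x,s}$ bijectively onto $\mathfrak c\cap\mathfrak g_{x,s}$ for every $s>0$. Comparing graded pieces gives
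$$[G_{x,0+}:(C\cap G_{x,0+})G_{x,s}]=[\mathfrak g_{x,0+}:(\mathfrak c\cap\mathfrak g_{x,0+})+\mathfrak g_{x,s}].$$

For large $s$, the measure of $\operatorname{Ad}(G_{x,s})X$ is the volume of the image of $\mathfrak g_{x,s}$ in $\mathfrak g/\mathfrak c$. Hence $\mu_O(\operatorname{Ad}(G_{x,0+})X)$ is the volume of the image of $\mathfrak g_{x,0+}$, which is $q$ to a definable power. Back substitution in (12) now shows that each $c_O(\pi)$ is motivic over $(z,c)$. ∎

**Remark.** For the representations in [G], no ambiguity arises. On topologically unipotent elements, (9) then involves only Green polynomials on the definable unipotent classes used in [G]. So (11) gives a single motivic function equal to the character at every regular topologically unipotent element. This is the pointwise form of Gordon's theorem.
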